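\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{No finite test for Ur-equivalence of posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elements $x$ and $y$ of posets $P$ and $Q$ are Ur-equivalent if substituting any poset for them produces two posets with the same order polynomial. Browning, Hopkins and Kelley conjectured that it is enough to try the empty poset and the one-element poset. We give a counterexample with eight elements, and we show that no finite list of trials is enough. More precisely, we determine all implications between trials: agreement on a family of posets forces agreement on a poset $S$ if and only if the family is infinite or the order polynomial of $S$ is a linear combination of those of the family. For finite families, we prove the same criterion for $P$-partition enumerators.
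\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The order polynomial $\Om_P(m)$ of a finite poset $P$ counts the order-preserving maps from $P$ to an $m$-element chain \cite{Sta72}. It does not determine $P$, and it is a basic problem to explain when two posets share it. For example, $\Om_P$ depends only on the comparability graph of $P$ \cite{Sta86}. Subtler coincidences were studied by Hamaker, Patrias, Pechenik and Williams \cite{HPPW20}, who call posets with equal order polynomials \emph{doppelg\"angers}. The parallel question for $P$-partition enumerators is treated in \cite{LW20,MW14}.

One way to turn a single coincidence into infinitely many is substitution, which Browning, Hopkins and Kelley \cite{BHK18} call the Ur-operation. Write $P[x\to R]$ for the result of replacing an element $x$ of $P$ by a poset $R$. We say that the pointed posets $(P,x)$ and $(Q,y)$ \emph{agree on $R$} if $P[x\to R]$ and $Q[y\to R]$ are doppelg\"angers. They are \emph{Ur-equivalent} if they agree on every $R$. How many posets $R$ does one have to try?

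For $n$-element posets $P$ and $Q$, it is shown in \cite{BHK18} that $n$ trials suffice. The same paper proposes that two trials always suffice, namely the one-element poset and the empty poset.

\begin{conjecture}[\cite{BHK18}]\label{con:bhk}
If $\Om_P=\Om_Q$ and $\Om_{P-x}=\Om_{Q-y}$, then $(P,x)$ and $(Q,y)$ are Ur-equivalent.
\end{conjecture}

We will see that Conjecture~\ref{con:bhk} is false, even when $P=Q$. Our main goal is to settle every statement of this form at once.

\begin{theorem}\label{thm:main}
Let $\RR$ be a family of pairwise non-isomorphic posets, and let $S$ be a poset. The following are equivalent:
\begin{enumerate}
\item any two pointed posets that agree on all members of $\RR$ also agree on $S$;
\item $\RR$ is infinite, or $\Om_S$ lies in the $\QQ$-span of $\{\Om_R : R\in\RR\}$.
\end{enumerate}
\end{theorem}

In particular, a family certifies Ur-equivalence if and only if it is infinite. The failure of finite families can also be made completely abrupt, at any prescribed size.

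\begin{theorem}\label{thm:threshold}
For every $k\geq1$ there is a poset $P$ with elements $x$ and $y$ such that, for all posets $R$,
\[
\Om_{P[x\to R]}=\Om_{P[y\to R]} \quad\text{if and only if}\quad |R|\leq k.
\]
\end{theorem}

Our smallest example adapts a classical idea from graph theory: a rotation that does not extend to a dihedral symmetry produces coincidences. This idea underlies Tutte's rotors \cite{Tut74} and the construction of pseudo-similar vertices \cite{GK82,HP66}. Automorphisms are also used in \cite{LW20} to build posets with equal $P$-partition enumerators. For the general results, we replace the rotation group by an alternating group, so that the difference of the two order polynomials becomes a weighted sum of determinants. The remaining work is to keep this sum from cancelling.

After the preliminaries in Section~\ref{sec:prelim}, we disprove Conjecture~\ref{con:bhk} in Section~\ref{sec:eight}. In Section~\ref{sec:sufficient}, we sharpen the sufficient condition of \cite{BHK18}. The alternating construction appears in Section~\ref{sec:alternating}. In Section~\ref{sec:proofs}, we use it to prove Theorems~\ref{thm:main} and~\ref{thm:threshold}, along with a version for $P$-partition enumerators. Section~\ref{sec:open} lists some open problems.

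\section{Preliminaries}\label{sec:prelim}

\subsection{Order polynomials and enumerators}
All posets are finite, and the empty poset is allowed. Let $[m]=\{1,\dots,m\}$. A map $f:P\to[m]$ is \emph{order-preserving} if $f(u)\leq f(v)$ whenever $u<v$ in $P$. For variables $z_1,z_2,\dots$, put $z^f=\prod_{u\in P}z_{f(u)}$ and
\[
K_P[m]=\sum_f z^f,
\]
where $f$ runs over the order-preserving maps $P\to[m]$. Thus $K_P[m]$ is the restriction to $z_1,\dots,z_m$ of the \emph{$P$-partition enumerator} $K_P$, a quasisymmetric function of degree $|P|$ \cite{Ges84}. Setting all the variables to $1$ gives $\Om_P(m)$, a polynomial in $m$ of degree $|P|$ with $\Om_P(1)=1$. Both invariants are multiplicative over disjoint unions. We refer to \cite[Chap.~3]{ec1} for background.

Write $\Delta g(m)=g(m+1)-g(m)$.

\begin{lemma}\label{lem:difference}
If $|R|>k\geq0$, then $\Delta^{k+1}\Om_R(1)>0$.
\end{lemma}

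\begin{proof}
Let $e_j$ be the number of order-preserving surjections $R\to[j]$. Then $\Om_R(m)=\sum_j e_j\binom mj$, so $\Delta^{k+1}\Om_R(1)=e_{k+1}+e_{k+2}$. Cutting a linear extension of $R$ into $k+1$ nonempty blocks shows that $e_{k+1}>0$.
\end{proof}

\subsection{Substitution}

\begin{definition}
For $x\in P$, the poset $P[x\to R]$ consists of the elements of $P-x$ and of $R$, each with its own order. In addition, every element of $R$ compares to the elements of $P-x$ exactly as $x$ does in $P$.
\end{definition}

Given an order-preserving map $f:P-x\to[m]$, let
\[
\alpha(f)=\max\bigl(\{1\}\cup\{f(u):u<x\}\bigr),\qquad
\beta(f)=\min\bigl(\{m\}\cup\{f(v):v>x\}\bigr).
\]
By transitivity, $\alpha(f)\leq\beta(f)$. The extensions of $f$ to $P[x\to R]$ are the order-preserving maps from $R$ to $\{\alpha(f),\dots,\beta(f)\}$. Therefore
\begin{align}
K_{P[x\to R]}[m]&=\sum_f z^f\,K_R(z_{\alpha(f)},\dots,z_{\beta(f)}),\label{equ:linearK}\\
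\Om_{P[x\to R]}(m)&=\sum_f \Om_R\bigl(\beta(f)-\alpha(f)+1\bigr).\label{equ:linear}
\end{align}
So $\Om_{P[x\to R]}$ depends linearly on $\Om_R$, and likewise for $K$. Ur-equivalence is defined in \cite{BHK18} by substituting a pair of doppelg\"angers for $x$ and $y$. By \eqref{equ:linear}, that definition is the same as ours.

\section{A counterexample with eight elements}\label{sec:eight}

Let $G$ be the disjoint union of the three chains $b_i<a_i$, where $i\in\{0,1,2\}$ is read modulo $3$. Form $P$ by adding two minimal elements: an element $x$ covered by $b_1$ and $a_2$, and an element $y$ covered by $b_2$ and $a_0$.

\begin{theorem}\label{thm:eight}
The posets $P-x$ and $P-y$ are isomorphic, and for every poset $R$,
\[
\Om_{P[x\to R]}(3)-\Om_{P[y\to R]}(3)=\Om_R(3)-2\Om_R(2)+\Om_R(1).
\]
The right-hand side is positive whenever $|R|\geq2$. Hence Conjecture~\ref{con:bhk} is false.
\end{theorem}

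\begin{proof}
Increasing each subscript by $1$ and sending $x$ to $y$ gives an isomorphism from $P-y$ to $P-x$.

To an order-preserving map $f:G\to[3]$, attach the triple $\ell=(\ell_0,\ell_1,\ell_2)$ with $\ell_i=\min\{f(b_i),f(a_{i+1})\}$. Let $w(\ell)$ be the number of maps with triple $\ell$. Then $w$ is invariant under cyclic shifts. Writing $g=\Om_R$, the difference we want is
\[
\sum_{\ell\in[3]^3}w(\ell)\bigl(g(\ell_1)\,\ell_2-\ell_1\,g(\ell_2)\bigr).
\]
We sum the expression in parentheses over each cyclic orbit. An orbit with a repeated entry gives $0$. The orbit of $(3,2,1)$ gives
\[
\bigl(g(2)-2g(1)\bigr)+\bigl(3g(1)-g(3)\bigr)+\bigl(2g(3)-3g(2)\bigr)=\Delta^2g(1),
\]
and the orbit of $(3,1,2)$ gives $-\Delta^2g(1)$.

It remains to find two values of $w$. In both cases $\ell_0=3$, which forces $f(b_0)=f(a_0)=f(a_1)=3$, and then $f(b_2)=\ell_2$. For $\ell=(3,2,1)$, the only further condition is $\min\{f(b_1),f(a_2)\}=2$, so $w(\ell)=3$. For $\ell=(3,1,2)$, we need $f(a_2)\in\{2,3\}$ and $f(b_1)=1$, so $w(\ell)=2$. The difference is thus $(3-2)\Delta^2g(1)$, and Lemma~\ref{lem:difference} gives the positivity.
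\end{proof}

For example, when $R$ is a two-element chain, the two order polynomials differ by $6-2\cdot3+1=1$ at $m=3$.

\section{A sufficient condition}\label{sec:sufficient}

The next result refines the test of \cite{BHK18}. Only the elements incomparable to $x$ or to $y$ count toward the number of trials.

\begin{proposition}\label{pro:sufficient}
Suppose that at most $d$ elements of $P$ are incomparable to $x$, and at most $d$ elements of $Q$ are incomparable to $y$. If $(P,x)$ and $(Q,y)$ agree on $d+1$ posets with linearly independent order polynomials, then they are Ur-equivalent.
\end{proposition}

\begin{proof}
For $j\geq0$ and $\ell\geq1$, let $c^P_j(\ell)$ count the order-preserving maps $f:P-x\to[\ell+j]$ with $\beta(f)-\alpha(f)+1=\ell$. We claim that $c_j^P$ is a polynomial in $\ell$ of degree at most $d$.

To see this, classify the maps $f$ by the following data:
\begin{itemize}
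\item the number $\alpha=\alpha(f)\in[j+1]$, which determines $\beta=\alpha+\ell-1$;
\item the set $M$ of elements $u$ that are incomparable to $x$ and have $\alpha\leq f(u)\leq\beta$;
\item the values $f(u)$ for those $u$ with $u<x$ or $f(u)<\alpha$;
\item the values $f(v)-\beta$ for those $v$ with $v>x$ or $f(v)>\beta$.
\end{itemize}
No element of $M$ lies below an element $u<x$ or above an element $v>x$. It follows that the data that can occur form a finite set independent of $\ell$. It also follows that, given the data, the restriction of $f$ to $M$ is an arbitrary order-preserving map to $\{\alpha,\dots,\beta\}$. So $c_j^P(\ell)$ is a fixed sum of terms $\Om_M(\ell)$ with $|M|\leq d$, as claimed.

Put $c_j=c_j^P-c_j^Q$. By \eqref{equ:linear}, the pointed posets agree on $R$ exactly when $\Om_R$ lies in the space $V$ of polynomials $g$ with
\begin{equation}\label{equ:kernel}
\sum_{\ell=1}^m c_{m-\ell}(\ell)\,g(\ell)=0\qquad\text{for all } m\geq1.
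\end{equation}
If every $c_j$ is zero, we are done. Otherwise, take the least $j$ with $c_j\neq0$. For a nonzero $g\in V$, let $\ell(g)$ be the least positive integer at which $g$ does not vanish. Taking $m=\ell(g)+j$ in \eqref{equ:kernel} gives $c_j(\ell(g))=0$. Thus $\ell(g)$ takes at most $d$ values on $V\setminus\{0\}$. By Gaussian elimination, $\dim V\leq d$, contrary to our hypothesis.
\end{proof}

\section{Posets with alternating symmetry}\label{sec:alternating}

\subsection{The construction}
Fix $N\geq2$ and auxiliary posets $B_0,\dots,B_{N-1}$, to be chosen later. Let $A_N$ be the group of even permutations of $[N]$.

\begin{definition}
For posets $R_1,\dots,R_N$, let $F(R_1,\dots,R_N)$ be the poset generated by the following elements and relations:
\begin{itemize}
\item elements $a_1,\dots,a_N$;
\item for each $\pi\in A_N$, a chain $c_{\pi,1}>\dots>c_{\pi,N-1}$, with $c_{\pi,j}<a_{\pi(j)}$ for all $j$;
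\item for each $i$, a copy of $R_i$ and a copy of $B_0$, both lying entirely below $a_i$;
\item for each $\pi$ and $j$, a copy of $B_j$ lying entirely below $c_{\pi,j}$.
\end{itemize}
All of these copies are disjoint. Let $F'(R_1,\dots,R_N)$ be the poset obtained in the same way after exchanging $R_{N-1}$ and $R_N$.
\end{definition}

For $t\geq1$ and $0\leq j<N$, put $g_j(t)=z_t\,K_{B_j}[t]$. For $u\in[m]^N$ and a permutation $\sigma$ of $[N]$, put $u^\sigma=(u_{\sigma(1)},\dots,u_{\sigma(N)})$. Define
\[
h(u)=\sum_{\substack{t_1\geq\dots\geq t_{N-1}\geq1\\ t_j\leq u_j\text{ for all }j}}\ \prod_{j=1}^{N-1}g_j(t_j),
\qquad
w(u)=\prod_{i=1}^N g_0(u_i)\prod_{\pi\in A_N}h(u^\pi).
\]
Finally, let $\varepsilon$ be the transposition of $N-1$ and $N$, and put $w^-(u)=w(u)-w(u^\varepsilon)$.

\begin{proposition}\label{pro:determinant}
For all $m\geq 1$,
\begin{equation}\label{equ:determinant}
K_{F(R_1,\dots,R_N)}[m]-K_{F'(R_1,\dots,R_N)}[m]
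=\sum_{m\geq u_1>\dots>u_N\geq1}w^-(u)\,\det\bigl(K_{R_i}[u_j]\bigr)_{i,j=1}^N.
\end{equation}
\end{proposition}

\begin{proof}
Once the values $u_i=f(a_i)$ are fixed, the pieces attached to the $a_i$ can be mapped independently of one another. The chain indexed by $\pi$, together with its copies of the $B_j$, contributes $h(u^\pi)$. Hence
\[
K_{F(R_1,\dots,R_N)}[m]=\sum_{u\in[m]^N}w(u)\prod_{i}K_{R_i}[u_i].
\]
After the change of variables $u\mapsto u^\varepsilon$ in the corresponding sum for $F'$, the left-hand side of \eqref{equ:determinant} becomes $\sum_u w^-(u)\prod_iK_{R_i}[u_i]$.

Since $(u^\sigma)^\pi=u^{\sigma\pi}$, the value $w(u^\sigma)$ depends only on $u$ and the parity of $\sigma$. Therefore $w^-(u^\sigma)=\sgn(\sigma)\,w^-(u)$. In particular, $w^-(u)=0$ if $u$ has a repeated entry. Grouping the other terms by their set of entries gives the determinants.
\end{proof}

\subsection{Isolating one determinant}
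Equation~\eqref{equ:determinant} shows that a linear dependence among the $R_i$ forces a coincidence. For a converse, we choose the weights $g_j(t)$ so that just one term survives. In the next lemma, we regard the $g_j(t)$ as arbitrary elements of a commutative ring.

\begin{lemma}\label{lem:isolate}
Let $\lambda=(\lambda_1,\dots,\lambda_N)$ with $m\geq\lambda_1>\dots>\lambda_N\geq1$. Suppose that, as functions on $[m]$, the weight $g_0$ is the indicator of $\{\lambda_1,\dots,\lambda_N\}$, and $g_j$ is the indicator of $\{\lambda_j,\lambda_N\}$ for $1\leq j<N$. Then $w^-(u)=0$ for every strictly decreasing $u\neq\lambda$, while $w^-(\lambda)$ is a (possibly empty) product of integers from $[N]$.
\end{lemma}

\begin{proof}
The first assertion comes from the factors $g_0(u_i)$.

For the second, let $\sigma$ be any permutation of $[N]$. The only sequences $t$ that can contribute to $h(\lambda^\sigma)$ are
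\[
(\lambda_1,\dots,\lambda_r,\lambda_N,\dots,\lambda_N),\qquad 0\leq r\leq N-1.
\]
Such a sequence is allowed exactly when $\sigma(j)\leq j$ for all $j\leq r$, that is, when $\sigma$ fixes $1,\dots,r$. So $h(\lambda^\sigma)=\mu(\sigma)$, where $\mu(\sigma)$ is the least point moved by $\sigma$, and $\mu(\mathrm{id})=N$. Consequently,
\[
w(\lambda)=\prod_{\sigma\text{ even}}\mu(\sigma),\qquad
w(\lambda^\varepsilon)=\prod_{\sigma\text{ odd}}\mu(\sigma).
\]
If $\sigma\notin\{\mathrm{id},\varepsilon\}$, then $\mu(\sigma)\leq N-2$, and so $\mu(\sigma\varepsilon)=\mu(\sigma)$. Let $C$ be the product of $\mu(\sigma)$ over the even $\sigma\neq\mathrm{id}$. Then $w^-(\lambda)=NC-(N-1)C=C$.
\end{proof}

Order polynomials are positive on $[m]$, so they are never the indicators of proper subsets. However, we can realize these indicators modulo a prime.

\begin{lemma}\label{lem:modp}
Let $1\in L\subseteq[m]$, and let $p>m$ be prime. There is a poset $B(L)$ with fewer than $mp^2$ elements whose order polynomial is congruent modulo $p$ to the indicator of $L$ on $[m]$.
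\end{lemma}

\begin{proof}
For $a\in[p]$, let $H_a$ be a $p$-element chain together with one more element, which is incomparable to the lowest $a$ elements of the chain and lies below the rest. With a natural labeling, $H_a$ has one linear extension with no descents, and its other $a$ linear extensions have one descent each. By the standard expansion of the order polynomial by descents \cite[Theorem~3.15.8]{ec1}, for $t\in[m]$ we have
\[
\Om_{H_a}(t)=\binom{t+p}{p+1}+a\binom{t+p-1}{p+1}\equiv t+a(t-1)\pmod p.
\]
Given $s\in[m]\setminus L$, we have $s\neq1$, so we can choose $a$ with $s+a(s-1)\equiv0$. The affine function $t+a(t-1)$ equals $1$ at $t=1$, so $s$ is its only zero in $[m]$ modulo $p$. By Fermat's little theorem, the disjoint union of $p-1$ copies of $H_a$ has order polynomial congruent to $0$ at $s$, and to $1$ at the other points of $[m]$. Let $B(L)$ be the disjoint union of these posets over all $s\in[m]\setminus L$.
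\end{proof}

\section{Necessary and sufficient conditions}\label{sec:proofs}

\subsection{Order polynomials}
In this subsection we set every $z_t=1$. Thus $g_j=\Om_{B_j}$, and \eqref{equ:determinant} becomes an identity for order polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{(2)$\Rightarrow$(1).} If $\Om_S$ lies in the span, apply \eqref{equ:linear}. If $\RR$ is infinite, then its members have unbounded size, so their order polynomials have unbounded degree. Proposition~\ref{pro:sufficient} then shows that any two pointed posets agreeing on $\RR$ are Ur-equivalent.

\textbf{(1)$\Rightarrow$(2).} Suppose that $\RR$ is finite and that $\Om_S$ is not in the span. If $\RR$ is empty, compare a one-element poset with a two-element antichain. Substituting $S$ gives $\Om_S(m)$ and $m\,\Om_S(m)$, which differ.

Otherwise, choose $R_1,\dots,R_{N-1}\in\RR$ whose order polynomials form a basis of the span, and put $R_N=S$. The polynomials $\Om_{R_1},\dots,\Om_{R_N}$ are linearly independent, so the vectors $(\Om_{R_i}(t))_{i=1}^N$ with $t\geq1$ span $\QQ^N$. The vector with $t=1$ is nonzero. Hence there are integers $\lambda_1>\dots>\lambda_N=1$ with
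\[
D=\det\bigl(\Om_{R_i}(\lambda_j)\bigr)\neq0.
\]
Put $m=\lambda_1$, and choose a prime $p>m$ that does not divide $D$. Note that $p>N$. Using Lemma~\ref{lem:modp}, set
\begin{equation}\label{equ:choice}
B_0=B(\{\lambda_1,\dots,\lambda_N\}),\qquad B_j=B(\{\lambda_j,1\})\quad(1\leq j<N).
\end{equation}
Now let
\begin{equation}\label{equ:pair}
P=F(R_1,\dots,R_{N-1},\{x\}),\qquad Q=F'(R_1,\dots,R_{N-1},\{y\}).
\end{equation}
Substituting a poset $R$ for $x$ and for $y$ simply replaces the last argument by $R$.

If $R\in\RR$, then in each determinant of \eqref{equ:determinant} the last row is a linear combination of the others. So $(P,x)$ and $(Q,y)$ agree on $R$. If $R=S$, then Lemma~\ref{lem:isolate}, applied in $\mathbb{Z}/p\mathbb{Z}$, gives
\[
\Om_{P[x\to S]}(m)-\Om_{Q[y\to S]}(m)\equiv w^-(\lambda)\,D\not\equiv0\pmod p.
\]
So they do not agree on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
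Let $N=k+2$. Let $R_1,\dots,R_{N-1}$ be the chains with $0,1,\dots,k$ elements, listed so that $R_{N-1}$ is the one-element chain. Their order polynomials form a basis for the polynomials of degree at most $k$. Take $m=N$, $\lambda=(N,\dots,1)$ and a prime $p>N$, and define the $B_j$ by \eqref{equ:choice}. Put
\[
P=F(R_1,\dots,R_{N-2},\{y\},\{x\}).
\]
Then $P[x\to R]=F(R_1,\dots,R_{N-1},R)$ and $P[y\to R]=F'(R_1,\dots,R_{N-1},R)$.

If $|R|\leq k$, then all the determinants in \eqref{equ:determinant} vanish, so the order polynomials are equal.

If $|R|>k$, evaluate \eqref{equ:determinant} at $m=N$. The only term is $u=\lambda$, and $w^-(\lambda)\not\equiv0\pmod p$ by Lemma~\ref{lem:isolate}. The determinant in this term vanishes only if $\Om_R$ coincides on $[k+2]$ with a polynomial of degree at most $k$. That would give $\Delta^{k+1}\Om_R(1)=0$, contradicting Lemma~\ref{lem:difference}.
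\end{proof}

\subsection{\texorpdfstring{$P$}{P}-partition enumerators}
Say that $(P,x)$ and $(Q,y)$ \emph{$K$-agree} on $R$ if $K_{P[x\to R]}=K_{Q[y\to R]}$. Each trial now yields much more information, but the answer for finite families is unchanged.

\begin{theorem}\label{thm:K}
Let $\RR$ be a finite family of posets, and let $S$ be a poset. The following are equivalent:
\begin{enumerate}
\item any two pointed posets that $K$-agree on all members of $\RR$ also $K$-agree on $S$;
\item $K_S$ lies in the $\QQ$-span of $\{K_R:R\in\RR\}$.
\end{enumerate}
\end{theorem}

We first need a nonzero determinant.

\begin{lemma}\label{lem:qsym}
If $G_1,\dots,G_N$ are linearly independent quasisymmetric functions over $\QQ$, then $\det\bigl(G_i(z_1,\dots,z_{\lambda_j})\bigr)\neq0$ for some distinct positive integers $\lambda_1,\dots,\lambda_N$.
\end{lemma}

\begin{proof}
Let $e\geq1$ bound the degrees of the $G_i$. A nonzero quasisymmetric function of degree at most $e$ remains nonzero in $e$ variables, which settles the case $N=1$.

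By induction, choose $N-1$ integers that work for $G_1,\dots,G_{N-1}$. Let $r$ be the largest of them, and take $r+e$ as the last integer. Expanding along the new column, the determinant is $\sum_iC_i\,G_i(z_1,\dots,z_{r+e})$, where $C_i\in\QQ[z_1,\dots,z_r]$ and $C_N\neq0$. Give $z_1,\dots,z_r$ rational values at which $C_N\neq0$. Then $G=\sum_iC_iG_i$ is a nonzero quasisymmetric function. Let $G^{\mathrm{top}}$ be its homogeneous part of highest degree. The specialized determinant is a polynomial in $z_{r+1},\dots,z_{r+e}$, and its part of that degree is $G^{\mathrm{top}}(z_{r+1},\dots,z_{r+e})\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
That (2) implies (1) follows from \eqref{equ:linearK}. Suppose that (2) fails. The case of empty $\RR$ is handled as before. Otherwise, choose $R_1,\dots,R_{N-1}\in\RR$ whose enumerators form a basis of the span, and put $R_N=S$. By \eqref{equ:determinant}, for any choice of the $B_j$, the pointed posets in \eqref{equ:pair} $K$-agree on all members of $\RR$. We must choose the $B_j$ so that they do not $K$-agree on $S$.

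Take $\lambda_1>\dots>\lambda_N$ from Lemma~\ref{lem:qsym}, applied to $G_i=K_{R_i}$, and put $m=\lambda_1$. Regard the right-hand side of \eqref{equ:determinant} as a polynomial $\Phi$ in indeterminates $g_j(t)$, with coefficients in $\QQ(z_1,\dots,z_m)$. Lemma~\ref{lem:isolate} exhibits a point at which $\Phi$ does not vanish, so $\Phi\neq0$.

Let $B_j$ be an antichain with $M_j$ elements, so that $g_j(t)=z_t(z_1+\dots+z_t)^{M_j}$. Up to a nonzero factor independent of the $M_j$, a monomial $\prod_{j,t}g_j(t)^{e_{jt}}$ becomes the function
\[
(M_0,\dots,M_{N-1})\longmapsto\prod_j\Bigl(\prod_t(z_1+\dots+z_t)^{e_{jt}}\Bigr)^{M_j}.
\]
By unique factorization, distinct monomials give distinct characters of the monoid $\mathbb{N}^N$. Distinct characters of a monoid with values in a field are linearly independent \cite[Chap.~VI, \S4]{Lan02}. Hence $\Phi$ is nonzero for some choice of the $M_j$, as required.
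\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Let $n(k)$ be the least size of a poset satisfying Theorem~\ref{thm:threshold}. Proposition~\ref{pro:sufficient} gives $n(k)\geq k+2$. Our construction, with $N=k+2$ and a prime $p\leq2N$, gives $n(k)=O(N^4\,N!)$. Is $n(k)$ bounded by a polynomial in $k$?

\item The widths of our posets grow with $k$. Does a finite family of trials suffice for posets of a fixed width, or for series-parallel posets?

\item Theorem~\ref{thm:K} covers only finite families. Which infinite families force $K$-agreement on every poset? In particular, do the chains?
\end{enumerate}

\end{document}
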